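# Yang-Mills Lagrangians with Color-Kinematics Duality: Exact Completion in Each N$^k$MHV Sector and the Need for Infinitely Many Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubic Lagrangians with finitely many fields are known to generate BCJ numerators in any given N$^k$MHV sector of Yang-Mills theory, but they differ from Yang-Mills outside that sector and off shell. We remove this restriction. For every $k$ we construct a local cubic Lagrangian with finitely many auxiliary fields that manifests color-kinematics duality through the N$^k$MHV sector at all multiplicities. Eliminating the auxiliary fields returns exactly the Feynman-gauge Yang-Mills action. We then prove that $k$ must be finite: in any dimension $D\ge4$, a local cubic Lagrangian with $d$ field components fails to give Yang-Mills BCJ numerators at some multiplicity $n\le 4d+3$.

## 1 Introduction

The duality between color and kinematics [1] states that gauge-theory amplitudes can be written as sums over cubic graphs whose numerators obey the same Jacobi identities as the color factors. It underlies the double-copy construction of gravity (see ref. [2] for a review). For tree-level Yang-Mills (YM) theory, such Bern-Carrasco-Johansson (BCJ) numerators are known at all multiplicities. It has been much harder to obtain them from a Lagrangian.

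One line of work keeps the YM action intact and adds terms that vanish by the color Jacobi identity [3,4]. New terms, and new auxiliary fields to make them local, are added at each multiplicity. General existence results [5,6] and pure-spinor actions [7] also involve infinitely many component fields. An infinite tower has long been suspected to be necessary [3,8], but we are not aware of a proof.

A second line of work keeps the field content finite and restricts to a helicity sector, such as the self-dual [9] or MHV [10,11] sector. Ben-Shahar, Garozzo and Johansson [12] found Lagrangians for the NMHV sector, checked them through ten points, and conjectured that they hold at any multiplicity. Recently Mansfield [13] gave closed-form Lagrangians, with proofs, for any given multiplicity and for any N$^k$MHV sector. The latter use finitely many tensors of rank at most $k+1$.

These sector Lagrangians are not rewritings of YM theory. Those of ref. [12] give incorrect amplitudes beyond NMHV, and repairing this was posed there as an open problem. Those of ref. [13] are stated to disagree with YM off shell and at loop level.

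In this paper we determine how far the two approaches can be combined. We prove two statements.

> **I.** For every $k\geq0$ there is a local, Lorentz-covariant, cubic Lagrangian for the gluon and finitely many auxiliary fields with the following properties. Eliminating the auxiliary fields gives exactly the Feynman-gauge YM action. Its on-shell tree numerators obey the Jacobi identities through the N$^k$MHV sector, at every multiplicity.

> **II.** Let $D\ge4$. No local cubic Lagrangian with $d$ field components gives the YM tree amplitudes with Jacobi-satisfying numerators for all $n\le 4d+3$. In particular, no finite field content works in all sectors, and the N$^k$MHV sector requires $d>k/2$.

The class of Lagrangians in II is defined in section 5.1. It allows any finite number of derivatives and mixed kinetic terms, and it does not assume Lorentz covariance.

Statement I rests on an off-shell identity, eq. (3.9), which relates the YM equations to a quadratic equation for a vector field on a space of paths. We arrived at it from the reference-order expansion of numerators [14]. Its derivation uses Polyakov's loop-space connection [15] and the wave equation for the field strength exploited by Cheung and Mangan [16]. Passing from an algebra to an action with Lagrange multipliers follows refs. [10,13]. Mansfield's sector algebra is also related to diffeomorphisms of an enlarged spacetime, and we do not claim that ours is smaller or inequivalent. The new results are the off-shell identity and statements I and II.

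In section 2 we set up notation and reduce I to a problem about tree expansions. Section 3 derives the path-space identity, and section 4 builds the Lagrangian. Section 5 proves II and can be read independently. We conclude in section 6.

## 2 Numerators, Tree Systems and Lagrangians

### 2.1 Conventions

We set $g=1$, drop overall factors of $i$, and write tree amplitudes as
$$
\mathcal A_n=\sum_{\Gamma}\frac{C_\Gamma N_\Gamma}{D_\Gamma},\qquad N_\Gamma=\sum_{j\le n/2}N^{(j)}_\Gamma .
\tag{2.1}
$$
The first sum runs over cubic graphs. The *polarization power* $j$ counts the factors $\varepsilon_i\cdot\varepsilon_l$. As in refs. [11,12], the N$^k$MHV sector means the terms with $j\le k+1$.

With $\mathcal D_\mu=\partial_\mu+[A_\mu,\,\cdot\,]$, the Feynman-gauge action is
$$
S_{\rm YM}=\int{\rm Tr}\Big(-\tfrac14F^2-\tfrac12(\partial\cdot A)^2\Big)=\int{\rm Tr}\,\tfrac12A\Box A+S_{\rm int}[A].
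\tag{2.2}
$$
Its amputated off-shell tree correlators are generated by
$$
G[a]=S_{\rm int}[a+\chi]+\int{\rm Tr}\,\tfrac12\chi\Box\chi,\qquad \Box\chi=-\frac{\delta S_{\rm int}}{\delta A}[a+\chi].
\tag{2.3}
$$
All functionals are formal power series in the background $a_\mu$, which is a sum of plane waves with generic momenta. Amplitudes are obtained by imposing $\Box a=\partial\cdot a=0$.

### 2.2 Tree systems

A *tree system* is a finite set of adjoint fields $\psi$ with equations
$$
\Box\psi=Q(a,\psi).
\tag{2.4}
$$
Here $Q$ is a finite sum of nested commutators of at least two factors, and each factor is a component of $a$ or $\psi$ with finitely many derivatives. There is a unique solution $\psi[a]$ that starts at quadratic order.

A *presentation* of a functional $\mathcal F[a]$ is a tree system together with a local density $f$ such that $\mathcal F=\int f(a,\psi[a])$. Each term of $f$ is the trace of one factor times such a nested commutator.

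Any inner commutator $[u,v]$ can be replaced by a new field obeying $\Box\psi=\Box[u,v]$. We may therefore take $Q$ quadratic and $f$ cubic. The cubic Lagrangian
$$
\mathcal L_{\mathcal F}(a)=f(a,\psi)+{\rm Tr}\,\tilde\psi\big(\Box\psi-Q(a,\psi)\big)
\tag{2.5}
$$
then has tree diagrams that sum to $\mathcal F[a]$, each with exactly one $f$ vertex. Thus a presentation assigns a polynomial numerator to every cubic graph. If presentations are added, using separate fields for each, their numerators add.

We call $\Box a$ and $\partial\cdot a$ *evanescent*. We use the same word for a set of fields $\psi$ if every term in their equations contains $\Box a$, $\partial\cdot a$, or a field of the set, possibly differentiated. The reduction to quadratic form respects this notion.

Suppose that every term of $f$ has an evanescent factor. Following evanescent lines outward from the $f$ vertex, we reach an external leg that carries $p_i^2$ or $\varepsilon_i\cdot p_i$. Hence *every numerator of such a presentation vanishes on shell*.

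### 2.3 From a presentation to a Lagrangian

Given a presentation of $G$, introduce two vector fields and set
$$
\mathcal L={\rm Tr}\Big(\tfrac12A\Box A-\tfrac12B\Box B\Big)+\mathcal L_G(A+B).
\tag{2.6}
$$
The vertices depend only on $A+B$, whose propagator vanishes. The tree numerators with external $A$ legs are therefore those of the presentation.

On the other hand, eliminating $\psi$ and $\tilde\psi$ and using eq. (2.3) gives
$$
\int{\rm Tr}\Big(\tfrac12A\Box A-\tfrac12B\Box B+\tfrac12\chi\Box\chi\Big)+S_{\rm int}[A+B+\chi],
\tag{2.7}
$$
to be made stationary in $B$ and $\chi$. Their equations imply $\Box(B+\chi)=0$, so $\chi=-B$ and eq. (2.7) becomes $S_{\rm YM}[A]$.

To prove I, it remains to find a presentation of the *off-shell* functional $G$ whose on-shell numerators obey the duality through polarization power $k+1$. On-shell agreement with YM does not suffice for this. The off-shell mismatch must also be expressed through finitely many fields, with numerators that vanish on shell one by one.

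## 3 Yang-Mills Equations on Path Space

### 3.1 Polarization power as a parameter

Consider YM theory in $2D$ dimensions, with metric $\eta\oplus(-\eta)$ and indices $M,N$. All fields depend only on the first $D$ coordinates $X^\mu$. We choose the background
$$
a^M(\tau)=(a^\mu,\ \sigma a^\mu),\qquad \sigma=\sqrt{1-\tau},
\tag{3.1}
$$
understood as a power series in $\tau$. This multiplies each $\varepsilon_i\cdot\varepsilon_l$ by $\tau$ and leaves the other dot products unchanged. Hence $G[a(\tau)]=\sum_j\tau^jG^{(j)}$, where $G^{(j)}$ has polarization power $j$.

In this section and the next, $A=a(\tau)+\chi$ denotes the solution of eq. (2.3), and $\rho=\partial\cdot A$. Written out, its equation is
$$
\Box A_N+[\rho,A_N]+2[A^M,\partial_MA_N]-[A^M,\partial_NA_M]+[A^M,[A_M,A_N]]=\Box a_N .
\tag{3.2}
$$
At $\tau=0$ the background lies in the totally null subspace of vectors $(v,v)$. By induction on the order in $a$, so does $A^M$, because the last two terms on the left then vanish. In particular $G^{(0)}=0$.

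We add a component $A_\tau$, defined as the solution without linear term of
$$
\mathcal D^M\mathcal D_MA_\tau=[A^M,\partial_\tau A_M].
\tag{3.3}
$$
Let the indices $I,L$ run over $M$ and $\tau$. Since $F_{M\tau}=\mathcal D_MA_\tau-\partial_\tau A_M$, eqs. (3.2) and (3.3) combine into
$$
J_I\equiv \mathcal D^MF_{MI}=j_I-\partial_I\rho,\qquad j_M=\Box a_M,\quad j_\tau=0 .
\tag{3.4}
$$

### 3.2 The kinematic algebra

Consider formal paths
$$
\mathbb Y^M(\tau)=\sum_{i\ge0}\mathbb Y_i^M\tau^i,\qquad \mathbb Y_i=(y_i,z_i),\qquad y_0=X,
$$
and give $\mathbb Y_i$ weight $i$. On functions of the path, $\partial_M$ denotes a rigid translation. A vector field $\xi$ on path space is specified by the series $\xi^M(\tau)=\xi(\mathbb Y^M(\tau))$.

We require the coefficient of $\tau^i$ in $\xi^M(\tau)$ to be a polynomial of weight at most $i$ in $\mathbb Y_1,\dots,\mathbb Y_i$, with coefficients depending on $X$. Such vector fields do not raise the weight. They therefore form a Lie algebra, and the components with $i\le k$ close among themselves. We call the truncated algebra $\mathfrak K_k$. An element of it is a finite collection of spacetime tensor fields of rank at most $k+1$.

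For a colored vector field $\xi=T^b\xi^b$ and an adjoint function $O$ of the path, define
$$
\xi\triangleright O=[T^b,\xi^b(O)],\qquad 
[\![\xi,\zeta]\!]=\xi\triangleright\zeta+\zeta\triangleright\xi=[T^b,T^c]\,[\xi^b,\zeta^c].
\tag{3.5}
$$
The double bracket is the product of the color commutator and the commutator of vector fields. A gluon is represented by
$$
V[a]^M(\tau)=a^M(\mathbb Y(\tau),\tau)-\int_0^\tau d\tau'\,\dot{\mathbb Y}^N\,\partial^Ma_N(\mathbb Y(\tau'),\tau').
\tag{3.6}
$$

### 3.3 An off-shell identity

Let $\mathsf t^I=(\dot{\mathbb Y}^M,1)$. Define the Wilson line $U$, and the transport $\widehat O$ of a local adjoint field $O$, by
$$
\dot U=U\,\mathsf t^IA_I,\qquad U(0)=1,\qquad \widehat O=U\,O(\mathbb Y(\tau),\tau)\,U^{-1}.
\tag{3.7}
$$
Then $d\widehat O/d\tau=\mathsf t^I\widehat{\mathcal D_IO}$. We set
$$
\xi_M(\tau)=A_M(X,0)+\int_0^\tau \mathsf t^I\widehat F_{IM},\qquad 
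\Lambda(\tau)=-\rho(X,0)+\int_0^\tau\mathsf t^I\widehat J_I .
\tag{3.8}
$$
Each order in $\tau$ of these expressions is a finite sum of local nested commutators. Every $\dot{\mathbb Y}$ comes with an integration, so $\xi$ satisfies the weight condition. Its term linear in $a$ is $V[a]$.

We now show that
$$
\boxed{\ \Box\xi_N+[\![\xi,\xi]\!]_N=\widehat J_N-\nabla_N\Lambda\ },\qquad \nabla_N=\partial_N+[\xi_N(\tau),\,\cdot\,].
\tag{3.9}
$$

Under a variation of the path, $\delta U\,U^{-1}=\int_0^\tau U\,\delta(\mathsf t^IA_I)\,U^{-1}$. Integrating by parts gives
$$
\delta U\,U^{-1}=\widehat A_M\delta\mathbb Y^M(\tau)-\Omega,\qquad 
\Omega=\xi_M(0)\,\delta\mathbb Y^M(0)+\int_0^\tau\dot\xi_M\,\delta\mathbb Y^M,
\tag{3.10}
$$
and therefore
$$
\delta\widehat O=\widehat{\mathcal D_MO}\;\delta\mathbb Y^M(\tau)-[\Omega,\widehat O].
\tag{3.11}
$$
For a rigid translation these formulas become
$$
\xi_M=\widehat A_M-(\partial_MU)U^{-1},\qquad \nabla_M\widehat O=\widehat{\mathcal D_MO}.
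\tag{3.12}
$$
The second one gives $\nabla^M\dot\xi_M=-\dot\Lambda$. Since $\partial\cdot\xi+\Lambda$ vanishes at $\tau=0$, we obtain
$$
\partial\cdot\xi+\Lambda=-\int_0^\tau[\xi^M,\dot\xi_M].
\tag{3.13}
$$

Next use eq. (3.11) with $\delta\mathbb Y=\xi^b$. The term containing $\xi^M(0)$ twice vanishes because $A(X,0)$ is null. This leaves
$$
\xi\triangleright\widehat O=[\xi^M,\nabla_M\widehat O]-\int_0^\tau d\tau'\,\big[\xi^M(\tau'),[\dot\xi_M(\tau'),\widehat O(\tau)]\big].
\tag{3.14}
$$
With $\widehat O(\tau)$ held fixed, the color Jacobi identity gives
$$
2[\xi^M,[\dot\xi_M,\widehat O]]=\frac{d}{d\tau'}[\xi^M,[\xi_M,\widehat O]]+[[\xi^M,\dot\xi_M],\widehat O].
$$
By eq. (3.13), twice the integral in eq. (3.14) thus equals $[\xi^M,[\xi_M,\widehat O]]-[\partial\cdot\xi+\Lambda,\widehat O]$. Comparing with the expansion of $\nabla^2\widehat O$, we find
$$
(\Box+2\,\xi\,\triangleright)\,\widehat O=\widehat{\mathcal D^2O}+[\Lambda,\widehat O].
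\tag{3.15}
$$

We apply this to the field strength. The Bianchi identity implies
$$
\mathcal D^2F_{IL}=\mathcal D_IJ_L-\mathcal D_LJ_I+2[F^M{}_I,F_{ML}].
\tag{3.16}
$$
Act with $\Box+2\xi\,\triangleright$ on $\dot\xi_N=\mathsf t^I\widehat F_{IN}$. The last term of eq. (3.16) contributes $-2[\dot\xi^M,\widehat F_{MN}]$. The action of $2\xi\,\triangleright$ on the factor $\mathsf t^I$ contributes $+2[\dot\xi^M,\widehat F_{MN}]$, and the two cancel. What remains is
$$
(\Box+2\,\xi\,\triangleright)\,\dot\xi_N=\frac{d\widehat J_N}{d\tau}-\nabla_N\dot\Lambda+[\Lambda,\dot\xi_N]=\frac{d}{d\tau}\big(\widehat J_N-\nabla_N\Lambda\big).
\tag{3.17}
$$
This is the $\tau$ derivative of eq. (3.9).

At $\tau=0$, eq. (3.9) reads $\Box A_N+2[A^M,\partial_MA_N]=\Box a_N+[A_N,\rho]$. This is eq. (3.2) for a null field, so the proof is complete.

## 4 N$^k$MHV Lagrangian

We split $G=\mathcal F_{\rm dual}+\mathcal F_{\rm rem}+\mathcal F_{\rm high}$ and give a presentation of each part.

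### 4.1 The duality-satisfying part

Let $|_0$ denote evaluation on a constant path, and let $[\,\cdot\,]_{\le k}$ denote truncation after order $\tau^k$. Define the pairing
$$
\langle a,\zeta\rangle=\int_0^1d\tau\,\Big[{\rm Tr}\;\partial_\tau a_M(\tau)\,\zeta^M(\tau)\big|_0\Big]_{\le k}.
\tag{4.1}
$$
Take an auxiliary field $\varphi$ with values in $\mathfrak K_k$, and one multiplier $\tilde\varphi$ for each of its components. We define $\mathcal F_{\rm dual}$ through the presentation
$$
\mathcal L_{\rm dual}(a)=\big\langle a,[\![\Phi,\Phi]\!]\big\rangle+{\rm Tr}\,\tilde\varphi\cdot\big(\Box\varphi+[\![\Phi,\Phi]\!]\big),\qquad \Phi=V[a]+\varphi .
\tag{4.2}
$$
Its numerators are
$$
N_\Gamma=2^{\,n-2}\sum_{r=1}^n\big\langle\varepsilon_r,\Gamma_r(V)\big\rangle .
\tag{4.3}
$$
Here $\Gamma_r(V)$ is the nested commutator of the color-stripped vector fields $V_i$ obtained by rooting $\Gamma$ at leg $r$, with the sign fixed by the color factor. Each term of the sum obeys all Jacobi identities, because commutators of vector fields do.

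As an example take $k=1$. Omitting the factors $e^{p_i\cdot X}$, eq. (3.6) gives
$$
\begin{aligned}
V_i(X)&=V_i(z_0)=\varepsilon_i,\\
V_i(y_1)&=(p_i\cdot y_1)\,\varepsilon_i-p_i\,\varepsilon_i\cdot(y_1-z_1),\\
V_i(z_1)&=(p_i\cdot y_1-\tfrac12)\,\varepsilon_i .
\end{aligned}
\tag{4.4}
$$
The pairing is $\frac12\varepsilon\cdot\zeta(z_0)+\frac14\varepsilon\cdot\zeta(c)$, with $c=z_1+\frac12z_0$. Using $V_iV_jV_l(c)|_0=-\frac12(\varepsilon_i\cdot\varepsilon_j)(p_j\cdot p_l)\,\varepsilon_l$, each of the four roots contributes on shell one quarter of
$$
N^{(2)}_{[[1,2],3]}=\varepsilon_1{\cdot}\varepsilon_2\,\varepsilon_3{\cdot}\varepsilon_4\,(s_{13}-s_{23})+s_{12}\,(\varepsilon_1{\cdot}\varepsilon_3\,\varepsilon_2{\cdot}\varepsilon_4-\varepsilon_1{\cdot}\varepsilon_4\,\varepsilon_2{\cdot}\varepsilon_3).
\tag{4.5}
$$
This agrees with the four-point numerator quoted in ref. [12].

### 4.2 The off-shell remainder

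We next show that
$$
\mathcal F_{\rm rem}=\sum_{j=1}^{k+1}G^{(j)}-\mathcal F_{\rm dual}
\tag{4.6}
$$
has a presentation in which every term of $f$ has an evanescent factor. Its tree system contains $\varphi$, the Taylor coefficients of $\chi$ through order $\tau^k$, those of $A_\tau$ through order $\tau^{k-1}$, and two further sets of fields, $r$ and $\Delta$.

First, the identity $\mathcal D^MJ_M=0$ and eq. (3.4) show that $\rho=\partial\cdot a+r$, where
$$
\Box r=\big[A^M,\ \Box a_M-\partial_M(\partial\cdot a+r)\big].
\tag{4.7}
$$
We take this as the defining equation of the coefficients of $r$ through order $\tau^k$. They are evanescent.

Second, expand the right-hand side of eq. (3.9) in nested commutators, writing $J_I=j_I-\partial_I\rho$ and $\rho=\partial\cdot a+r$. Every term then has an evanescent factor. In $\Lambda$, the terms without a commutator sum to $\int_0^\tau\dot{\mathbb Y}^Mj_M-\rho(\mathbb Y(\tau),\tau)$. So $\rho$ cancels from the commutator-free part of $\widehat J_N-\nabla_N\Lambda$, and this part equals $\Box V[a]_N$. We conclude that
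$$
\Box\xi+[\![\xi,\xi]\!]=\Box V[a]+\Theta,
\tag{4.8}
$$
where each term of $\Theta$ is a nested commutator of at least two factors, one of them evanescent.

The field $\Phi$ obeys eq. (4.8) without $\Theta$ and has the same linear term as $\xi$. The difference $\Delta=\xi-\Phi$ is therefore the solution of
$$
\Box\Delta=\Theta-[\![\xi+\Phi,\Delta]\!].
\tag{4.9}
$$
We take this as the defining equation of a $\mathfrak K_k$-valued field $\Delta$, with $\xi$ standing for the local expression (3.8). This field is also evanescent.

We can now evaluate eq. (4.6). Stationarity in eq. (2.3) gives
$$
\partial_\tau G[a(\tau)]=-\int{\rm Tr}\,\partial_\tau a_M\,\Box\chi^M .
$$
Since $\mathcal F_{\rm dual}=-\int\langle a,\Box\varphi\rangle$, it follows that $\mathcal F_{\rm rem}=-\int\langle a,\Box(\chi-\varphi)\rangle$.

The vector $\partial_\tau a$ points along the second block of $D$ directions. There $\partial_M=0$, so eq. (3.12) gives $\xi_M=\widehat A_M$. We also have $V[a]|_0=a(\tau)$. Inside the pairing we may thus replace $\chi-\varphi$ by $A-\widehat A+\Delta$, which yields
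$$
\mathcal F_{\rm rem}=\int\Big(\big\langle\Box a,\ \widehat A-A\big\rangle-\big\langle a,\ \Theta-[\![\xi+\Phi,\Delta]\!]\big\rangle\Big).
\tag{4.10}
$$
On a constant path, $\widehat A-A$ consists of nested commutators of $A_\tau$ with $A$. Each term of eq. (4.10) therefore has at least three factors, one of them evanescent. This is the required presentation. We denote its Lagrangian (2.5) by $\mathcal L_{\rm rem}$.

On shell its numerators vanish, so eq. (4.3) reproduces the YM amplitudes through polarization power $k+1$. Moreover $\Delta=0$ on shell, so $\Phi=\xi$. By eq. (3.12), $\Phi$ is then the YM solution transformed by the Wilson line $U$. This is an explicit transformation to a BCJ gauge, of the kind studied in ref. [17].

### 4.3 Higher sectors and the complete Lagrangian

The last part is $\mathcal F_{\rm high}=G-\sum_{j\le k+1}G^{(j)}$. Equation (2.3) is itself a presentation of $G$, once $\Box\chi$ is replaced using its equation of motion. Its numerators are polynomials in dot products and do not depend on the dimension.

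Use the same presentation in $2D$ dimensions with the background $a(\tau)$. Take as fields the Taylor coefficients through order $\tau^{k+1}$, and as density the sum of the coefficients of $f$ through that order. This gives the same numerators truncated to polarization power at most $k+1$.

The difference of the two presentations defines $\mathcal L_{\rm high}$. Its numerators contain only polarization powers above $k+1$.

Assembling the three parts, we obtain
$$
\boxed{\ \mathcal L_k={\rm Tr}\Big(\tfrac12A\Box A-\tfrac12B\Box B\Big)+\big(\mathcal L_{\rm dual}+\mathcal L_{\rm rem}+\mathcal L_{\rm high}\big)\Big|_{a=A+B}\ }
\tag{4.11}
$$
where $A$ is again the $D$-dimensional gluon. This Lagrangian is local, covariant and cubic, and it has finitely many fields. By section 2.3 it reduces exactly to $S_{\rm YM}[A]$. On shell and through polarization power $k+1$, its numerators come only from eq. (4.3). This proves statement I.

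### 4.4 Comments on loops

The equivalence extends to loop-level perturbation theory by the Parisi-Sourlas device [18]. Let $S$ be the action of eq. (4.11), let $\psi$ now denote all its auxiliary fields, and consider
$$
S+\lambda\cdot\frac{\delta S}{\delta\psi}+\bar b\cdot\frac{\delta^2S}{\delta\psi\,\delta\psi}\cdot b ,
\tag{4.12}
$$
with anticommuting $b,\bar b$. This action is still local and cubic. The $\lambda$ integral sets $\psi$ to its classical value, and the $b,\bar b$ integral cancels the Jacobian. Together with the usual Faddeev-Popov ghosts, this leaves the YM path integral.

The tree numerators are unchanged. Indeed, the classical equations give $\lambda=0$ for any antisymmetric $f^{abc}$, without use of the color Jacobi identity, so the added terms cancel graph by graph.

We do not claim that the loop numerators obey the duality. Obstructions to local duality-satisfying loop numerators are reported in refs. [19,20].

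## 5 How Many Fields Are Needed?

### 5.1 Assumptions and kinematics

By a *local cubic Lagrangian with $d$ components* we mean Feynman rules for adjoint fields valued in $\mathbb C^d$, $d\ge2$, of the following form:

1. The propagator is $\delta^{ab}/p^2$ times a matrix polynomial in $p$.
2. The only vertex is cubic, and equals $f^{abc}$ times a polynomial in the momenta.
3. An external gluon is represented by a vector $v(\varepsilon,p)\in\mathbb C^d$, linear in $\varepsilon$ and polynomial in $p$.

Non-propagating auxiliary fields are included, since the matrix in item 1 may contain $p^2$. A vertex followed by a propagator numerator defines an antisymmetric, momentum-dependent bracket $\{u,u'\}$ on $\mathbb C^d$.

Suppose that for all $n\le4d+3$ the amplitudes are those of YM and the on-shell numerators obey the Jacobi identities. The numerators are polynomials, so these identities also hold in soft and collinear limits. We will derive a contradiction.

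Since $D\ge4$, we can choose null vectors $q,\bar q$ with $2q\cdot\bar q=1$, and unit vectors $e,e'$ orthogonal to them and to each other. A *hard* gluon enters with momentum $s\bar q$ and polarization $e$. It absorbs gluons with momenta $\omega_iq$ and polarization $e'$, where $\sum_i\omega_i=0$, and leaves with polarization $e$. In between, its momentum has the form $s\bar q+tq$, with square $st$.

One absorption is described by the $d\times d$ matrix
$$
T(\omega;t)=\{v(e',\omega q),\ \cdot\ \},
\tag{5.1}
$$
which is polynomial in $\omega,t,s$ and shifts $t$ to $t+\omega$. Half-ladder numerators take the form $\bar v\,T(\omega_m)\cdots T(\omega_1)\,v$. Here $v=v(e,s\bar q)$, and $\bar v\,T(\omega_m)$ stands for the last vertex contracted with the outgoing state.

Two matrices that do not shift $t$ will be important:
$$
M(t)=T(0;t),\qquad W(t)=\lim_{\omega\to0}\frac{T(-\omega;t+\omega)\,T(\omega;t)-T(\omega;t-\omega)\,T(-\omega;t)}{2\omega}.
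\tag{5.2}
$$
Writing $T=M+\omega M_1+O(\omega^2)$, we find
$$
W=(\partial_tM)M+[M,M_1],\qquad {\rm tr}\,W=\tfrac12\,\partial_t\,{\rm tr}\,M^2 .
\tag{5.3}
$$

### 5.2 Constraints from factorization

We first show that at $t=0$, for any $Y_1,\dots,Y_m\in\{M,W\}$ with $m\le d$,
$$
\bar v\,W\,Y_m\cdots Y_1\,W\,v=\kappa' s^2\prod_{i=1}^m\lambda(Y_i),\qquad \lambda(M)=0,\quad\lambda(W)=\kappa s,
\tag{5.4}
$$
with nonzero constants $\kappa,\kappa'$. This involves at most $2d+6\le4d+3$ legs.

Give the absorbed gluons a common color $H$, and the hard gluon a color $E$ with $[H,E]=E$. Say that $u\in\mathbb C^d$ *represents* a polarization $\varepsilon$ *to order* $r$ if the following holds. Every amplitude with $u$ on the hard leg and between $3$ and $r$ further gluons equals the YM amplitude with $\varepsilon$ on that leg. This property is linear in $(u,\varepsilon)$ and is preserved under limits. By assumption, $v$ represents $e$ to order $4d+2$.

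Let $u$ represent $\gamma e$ to order $r$, for some number $\gamma$. Choose two of the further gluons to have color $H$, and take the residue at $(s\bar q+p_1+p_2)^2=0$ for otherwise generic momenta. The graph that joins gluons 1 and 2 directly has zero color factor. Equality of the residues then shows that
$$
\frac{\{v_2,\{v_1,u\}\}}{(s\bar q+p_1)^2}+(1\leftrightarrow2)
\tag{5.5}
$$
represents the corresponding amputated YM current to order $r-2$.

Now let $p_1\to\omega q$, $p_2\to-\omega q$ and $\varepsilon_{1,2}\to e'$. Both sides are regular in this limit. The three-gluon vertices in the YM current vanish by orthogonality, and the quartic vertex gives a nonzero constant times $\gamma e$. Expression (5.5) becomes the numerator of the fraction in eq. (5.2), acting on $u$ and divided by $s\omega$. Taking $\omega\to0$, we find that $Wu$ represents $\kappa s\,\gamma e$ to order $r-2$.

Similarly, take the residue for one absorbed gluon at $\bar q\cdot p_1=0$. Let $p_1$ become parallel to $\bar q$ with $\varepsilon_1\to e'$, and then let $p_1\to0$. The YM current vanishes, so $Mu$ represents zero to order $r-1$.

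Finally, $\bar v\,Wu/s$ is, up to a constant, the same limit of a four-point amplitude. It is therefore a nonzero constant times $\gamma$. Iterating these steps proves eq. (5.4).

### 5.3 Constraints from the Jacobi identity

Consider the zero-momentum vectors
$$
y_M=v(e',0),\qquad y_W=\lim_{\omega\to0}\frac{\{v(e',-\omega q),\,v(e',\omega q)\}}{2\omega}.
\tag{5.6}
$$
For $Y=M$ or $W$, the map $\{y_Y,\cdot\,\}$ on states of momentum $\omega q$ is a $d\times d$ matrix. Let $P^Y_\omega$ be its characteristic polynomial. This polynomial is monic and *does not depend on $s$ or $t$*, since the hard line plays no part in its definition.

By the Cayley-Hamilton theorem, $P^Y_\omega(\{y_Y,\cdot\,\})\,v(e',\omega q)=0$. This is a linear relation among subtrees with at most $2d+1$ legs. Attach it to the hard line and expand the subtrees using the Jacobi identities. The result is
$$
P^Y_\omega({\rm ad}\,Y)\,T(\omega;t)\simeq0,\qquad ({\rm ad}\,Y)\,T=Y(t+\omega)\,T-T\,Y(t).
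\tag{5.7}
$$
The sign $\simeq$ means equality inside any half ladder with between $1$ and $d$ further absorptions on each side. At most $2+2d+(2d+1)=4d+3$ legs are used.

We turn this into a matrix identity by the minimal-realization argument of automata theory [21]. Let $R_j(t)\subset\mathbb C^d$ be spanned by the vectors $T(\omega_i)\cdots T(\omega_1)v$ with $1\le i\le j$ and total frequency $t$, and set $R_0=0$. Then
$$
R_{j+1}(t)=R_1(t)+\sum_{t'}T(t-t';t')\,R_j(t'),
$$
where generic $t'$ suffice by continuity. Once $R_{j+1}=R_j$ holds for generic $(t,s)$, the sequence is constant. The dimension can increase at most $d$ times, so $R=R_d$ already contains the vectors with any number of absorptions.

In the same way, the row vectors $\bar v\,T\cdots T$ with at most $d$ absorptions span the space $L(t)$ of all such row vectors. The matrices $T$ therefore act on the quotients
$$
\mathcal E(t)=R(t)\big/\big(R(t)\cap L(t)^\perp\big),
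\tag{5.8}
$$
and eq. (5.7) holds exactly on $\mathcal E$.

We now work in a small neighborhood of a generic point $(t,s)$, with $\omega$ small. There $\mathcal E$ is a holomorphic vector bundle of rank at most $d$. The distinct eigenvalues $\mu_i(t,s)$ of $Y$ on $\mathcal E$, and their spectral projectors $\pi_i$, are holomorphic.

On the block $\pi_i(t+\omega)\,T(\omega;t)\,\pi_j(t)$, the only eigenvalue of ${\rm ad}\,Y$ is $\mu_i(t+\omega,s)-\mu_j(t,s)$. If the block does not vanish identically, eq. (5.7) forces this difference to be a root of $P^Y_\omega$. There are finitely many roots, none depending on $t$ or $s$. Hence
$$
\mu_i(t+\omega,s)-\mu_j(t,s)=\nu(\omega).
\tag{5.9}
$$
Differentiating at $\omega=0$ shows that $\partial_t\mu_i$ is a constant. Setting $\omega=0$ shows that $\mu_i-\mu_j$ is a constant. If instead all blocks with a given $j$ vanish, then $Y\pi_j=0$ by eq. (5.2), and so $\mu_j=0$.

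We have found that every eigenvalue of $M$ or $W$ on $\mathcal E$ has the form
$$
\mu=\alpha t+\beta(s),\qquad \alpha\ \text{constant},
\tag{5.10}
$$
and that $T$ only connects eigenvalues with the same function $\beta'(s)$.

### 5.4 The contradiction

The last step is a trace argument like the one in Lie's theorem, whose analogue for finite conformal algebras is given in ref. [22].

Decompose $\mathcal E=\mathcal E_0\oplus\mathcal E_1$ using the generalized eigenspaces of $M$. In $\mathcal E_0$ we collect the eigenvalues with constant $\beta$, and in $\mathcal E_1$ all others. Both parts are preserved by $T$, and hence by $W$.

Split $\mathcal E_0$ further according to the function $\beta'(s)$ of the eigenvalues of $W$. Each summand is again preserved by $T$. Equation (5.3) follows from eq. (5.2) in any holomorphic frame, so it holds on each summand separately.

On such a summand ${\rm tr}\,M^2$ is independent of $s$, and therefore so is ${\rm tr}\,W$. But $\partial_s\,{\rm tr}\,W$ equals the rank of the summand times $\beta'(s)$. All eigenvalues of $W$ on $\mathcal E_0$ are thus independent of $s$.

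It follows that the matrix
$$
\Pi(t)=\prod_{\mathcal E_1}\big(M-\alpha_it-\beta_i(s)\big)\ \prod_{\mathcal E_0}\big(W-\tilde\alpha_jt-\tilde\beta_j\big)
\tag{5.11}
$$
vanishes on $\mathcal E$. The first product runs over the eigenvalues of $M$ on $\mathcal E_1$ and the second over those of $W$ on $\mathcal E_0$, both with multiplicity. There are at most $d$ factors. Each $\beta_i(s)$ is non-constant, and each $\tilde\beta_j$ is constant.

Inserting $\Pi(t)$ into a half ladder with two absorptions on each side therefore gives zero. At fixed $s$ this is a polynomial identity in $t$ and the frequencies, so it extends to $t=0$. Taking the limit (5.2) on both sides gives $\bar v\,W\,\Pi(0)\,W v=0$.

However, eq. (5.4) gives
$$
\bar v\,W\,\Pi(0)\,W v=\kappa's^2\prod_i\big(-\beta_i(s)\big)\prod_j\big(\kappa s-\tilde\beta_j\big),
\tag{5.12}
$$
which is nonzero for generic $s$. This contradiction proves the main assertion of II.

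An amplitude with $n\le2k+3$ legs has polarization power at most $k+1$. A Lagrangian for the N$^k$MHV sector thus satisfies our hypotheses at all these multiplicities. This forces $2k+3<4d+3$, or $d>k/2$, and completes the proof of II.

### 5.5 Comparison with the construction

Let $d_k$ be the smallest number of components that gives the BCJ numerators of the N$^k$MHV sector, without requiring off-shell equivalence. An upper bound follows by keeping only $\mathcal L_{\rm dual}$ and the two kinetic terms in eq. (4.11).

For any $b>0$, the number of monomials of weight at most $k$ in $\mathbb Y_1,\mathbb Y_2,\dots$ is bounded by
$$
e^{bk}\prod_{i\ge1}(1-e^{-ib})^{-2D}\le\exp\Big(bk+\frac{D\pi^2}{3b}\Big).
$$
Optimizing over $b$ and counting $A$, $B$, $\varphi$ and $\tilde\varphi$, we obtain
$$
\frac k2<d_k\le 2D+4D(k+1)\,e^{2\pi\sqrt{Dk/3}} .
\tag{5.13}
$$

## 6 Conclusions

With finitely many auxiliary fields, the Feynman-gauge YM action can be rewritten exactly so that its Feynman rules give BCJ numerators through any chosen N$^k$MHV sector. The higher sectors and the off-shell gluon correlators remain those of YM. For $k=1$ this provides an NMHV Lagrangian that does not spoil the higher sectors, as sought in ref. [12].

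No finite local field content manifests the duality in all sectors at once, even in four dimensions and even on shell. The obstruction comes from the quartic vertex. It gives $W$ an eigenvalue that grows with the hard momentum, which finitely many Jacobi-satisfying fields cannot accommodate. The proof uses only gluon trees, so it also applies to supersymmetric YM theories.

Several questions remain open. The completion $\mathcal L_{\rm rem}+\mathcal L_{\rm high}$ is constructive but far from economical, and we have not proved the conjecture of ref. [12] for its particular compact Lagrangians. The gap in eq. (5.13) is large, and we do not know whether $d_k$ grows polynomially. Finally, statement II assumes polynomial vertices, so it leaves room for finite formulations with non-local vertices, such as those of light-cone gauge.

## References

[1] Z. Bern, J. J. M. Carrasco and H. Johansson, arXiv:0805.3993; arXiv:1004.0476.

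[2] Z. Bern, J. J. M. Carrasco, M. Chiodaroli, H. Johansson and R. Roiban, arXiv:1909.01358.

[3] Z. Bern, T. Dennen, Y.-t. Huang and M. Kiermaier, arXiv:1004.0693.

[4] M. Tolotti and S. Weinzierl, arXiv:1306.2975.

[5] M. Reiterer, arXiv:1912.03110.

[6] L. Borsten, B. Jurčo, H. Kim, T. Macrelli, C. Saemann and M. Wolf, arXiv:2108.03030.

[7] M. Ben-Shahar and M. Guillen, arXiv:2108.11708.

[8] L. Borsten, D. Kanakaris and H. Kim, arXiv:2608.15393.

[9] R. Monteiro and D. O'Connell, arXiv:1105.2565.

[10] C. Cheung and C.-H. Shen, arXiv:1612.00868.

[11] G. Chen, H. Johansson, F. Teng and T. Wang, arXiv:1906.10683; arXiv:2104.12726.

[12] M. Ben-Shahar, L. Garozzo and H. Johansson, *Lagrangians Manifesting Color-Kinematics Duality in the NMHV Sector of Yang-Mills*, arXiv:2301.00233.

[13] G. Mansfield, *Yang-Mills Lagrangians Manifesting Color-Kinematics Duality*, arXiv:2612.22944.

[14] C.-H. Fu, Y.-J. Du, R. Huang and B. Feng, arXiv:1702.08158; Y.-J. Du and F. Teng, arXiv:1703.05717; A. Edison and F. Teng, arXiv:2005.03638.

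[15] A. M. Polyakov, Nucl. Phys. B 164 (1980) 171.

[16] C. Cheung and J. Mangan, arXiv:2108.02276.

[17] S. Lee, C. R. Mafra and O. Schlotterer, arXiv:1510.08843.

[18] G. Parisi and N. Sourlas, Phys. Rev. Lett. 43 (1979) 744.

[19] A. Edison, J. Mangan and N. H. Pavao, arXiv:2309.16558.

[20] I. Sung, arXiv:2609.10693.

[21] M. P. Schützenberger, Information and Control 4 (1961) 245.

[22] A. D'Andrea and V. G. Kac, Selecta Math. 4 (1998) 377.
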